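# Spin-resolved parton cascade in anisotropic QCD matter: resummed azimuthal harmonics and a universal helicity tilt

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gluon splitting into a $q\bar q$ pair in an anisotropic medium gives the quarks a helicity-dependent azimuthal distribution. This effect is known for one splitting, but partons in a long medium branch many times. We resum these branchings for all QCD channels, at finite $N_c$ and arbitrary anisotropy, in the harmonic approximation. At leading order the cosine harmonics are fixed by the anisotropy alone. The sine harmonics describe a rotation of the distribution by a helicity-dependent angle of order $\alpha_s$, plus one term due to gluon birefringence. The single-splitting asymmetry falls as the inverse of the medium length. The resummed asymmetry of soft partons instead tends to a constant, independent of the length, the energy, the magnitude of $\hat q$ and the initial parton. We give this constant explicitly for the momentum-weighted harmonics, and obtain all harmonics of valence quarks in closed form.

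## 1 Introduction

The matter formed in a heavy ion collision is far from isotropic during its early evolution. Glasma and kinetic theory calculations find that an energetic parton is broadened at different rates along the two directions transverse to its motion [1]. Jets cross this matter while they fragment, so their azimuthal and spin structure can record the anisotropy.

Hauksson and Iancu showed that a medium with $\hat q_x\neq\hat q_y$ polarizes gluons linearly. They followed this polarization through a gluon cascade, integrated over transverse momentum [2]. Barata, Salgado and Silva then computed one $g\to q\bar q$ splitting at large $N_c$ [3]. They found a $\cos2\phi$ modulation $v_2$, and a $\sin 2\phi$ modulation $w_2^{(h)}$ whose sign follows the quark helicity $h$.

Later work has extended this to energy correlators [4] and to spin correlations with a second splitting outside the medium [5]. The description of one unpolarized splitting has also been improved, by going beyond the factorized four-point function [6], the large-$N_c$ limit [7] and the harmonic approximation [7, 8]. In all of these calculations only one branching occurs inside the medium.

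That restriction fails for soft partons in a long medium, whose branching probability is large. The known cascade equations with transverse momentum [9, 10] resum these branchings but are averaged over spin. To our knowledge, the fate of the helicity asymmetry in a cascade has not been determined.

In this work we derive and solve the spin-resolved equations. Let $x$ be the energy fraction of a parton, $\phi$ its azimuth around the jet axis, and $\zeta=(\sqrt{\hat q_y}-\sqrt{\hat q_x})/(\sqrt{\hat q_y}+\sqrt{\hat q_x})$. For any number of branchings we find

$$
\frac{2\pi}{dN^h/dx}\frac{dN^h}{dx\,d\phi}=\frac{1-\zeta^2}{1+\zeta^2+2\zeta\cos2(\phi-h\psi)}+h\,w_B\sin2\phi , \tag{1.1}
$$

to first order in the $O(\alpha_s)$ coefficients $\psi$ and $w_B$. At small $x$ these coefficients become universal. For the harmonics $\tilde v_2,\tilde w_2$ weighted with the squared transverse momentum, we obtain

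$$
\frac{\tilde w_2^{(h)}}{\tilde v_2}\;\to\; h\,\alpha_s\,\chi ,\qquad \chi_q\simeq-0.57,\qquad \chi_g\simeq-1.3 . \tag{1.2}
$$

The numbers refer to $N_c=n_f=3$ and small $\zeta$. Eq. (3.9) gives $\chi$ for any $\zeta$.

Section 2 derives the evolution equations, Section 3 solves them for the azimuthal observables, and Section 4 discusses the results and their accuracy. Appendices A and B contain the vertices and the remaining details.

## 2 Multiple branchings in a dense anisotropic QCD medium

We use the medium model of [3]: a static, homogeneous Gaussian color field of length $L$, treated in the eikonal and harmonic approximations. We call light-cone time $t$ and refer to light-cone momenta as energies. A dipole of size $\boldsymbol r$ and Casimir $C_a$ decays at the rate

$$
v_a(\boldsymbol r)=C_a\lambda,\qquad \lambda=\tfrac14\,\boldsymbol r\cdot q\cdot\boldsymbol r,\qquad q_{x,y}=\frac{\hat q_{x,y}}{N_c}=\bar q\,(1\mp\zeta)^2 , \tag{2.1}
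$$

with $q={\rm diag}(q_x,q_y)$ and $|\zeta|<1$. Partons are massless, the coupling is fixed, and only medium-induced radiation is kept. The jet starts as an unpolarized parton of energy $E$ moving along the axis.

A parton of energy $p$ has formation time $t_f\sim\sqrt{p/\bar q}$, and branches democratically once per time $t_{br}\sim t_f/\alpha_s$. For $t_f\ll t_{br},L$, successive branchings are independent [9]. We adopt this standard Markovian description, and all results below are derived within it.

Let $\rho_a(x,\boldsymbol r,t)$ be the inclusive spin density matrix of partons $a$, Fourier transformed in the transverse momentum $\boldsymbol k$ with the factor $e^{i\boldsymbol k\cdot\boldsymbol r}$. We write

$$
\rho_g=\tfrac12\left(n_g+X\sigma_z+Y\sigma_x+H_g\sigma_y\right),\qquad \rho_q^h=\tfrac12\left(n_q+hH_q\right). \tag{2.2}
$$

The gluon matrix is in the basis of $x$ and $y$ polarizations, so $X,Y$ are linear polarizations and $H_g$ is the helicity density. The label $q$ sums over quarks and antiquarks of all flavors.

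The reflection $r_x\to-r_x$ is a symmetry of the problem. Under it, $(n_g,n_q,X)$ are even and $(H_g,H_q,Y)$ are odd. Typical dipoles have $\lambda\sim1/t_{br}$, so the branching kernels can be expanded in $\lambda t_f\sim\alpha_s$. At $\boldsymbol r=0$ the symmetry forbids mixing between the two sets. The leading result for the odd set therefore requires the kernels at $\boldsymbol r=0$ and their odd terms of order $r^2$.

Consider a branching $a\to bc$ in which $b$ is measured and carries the fraction $z=1-\bar z$ of the parent energy $p$. Let it occur at $t_1$ in the amplitude and at $t_2=t_1+\tau$ in the conjugate. After $t_2$ the Wilson lines of $c$ cancel, and the four-point function reduces to the dipole of $b$. This holds at any $N_c$ [11].

Between $t_1$ and $t_2$, the separation $\boldsymbol u=\boldsymbol x_b-\boldsymbol x_c$ evolves with the Hamiltonian $-\nabla_u^2/2M-iV$, where $M=z\bar zp$. The distance $\boldsymbol R$ between the center of mass of the pair and the conjugate parent is conserved. We have

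$$
V=\tfrac14\sum_{\rm pairs}c_{mn}\,\boldsymbol x_{mn}\cdot q\cdot\boldsymbol x_{mn}
=\tfrac14\left[A\,\boldsymbol u\cdot q\cdot\boldsymbol u+2B\,\boldsymbol u\cdot q\cdot\boldsymbol R+C_a\,\boldsymbol R\cdot q\cdot\boldsymbol R\right], \tag{2.3}
$$

with $c_{ab}=(C_a+C_b-C_c)/2$ and its permutations, and

$$
A=\bar zC_b+zC_c-z\bar zC_a,\qquad B=\bar z\,c_{ab}-z\,c_{ac}. \tag{2.4}
$$

This normalization reproduces (2.1) at $\boldsymbol u=0$. It is half of the three-point exponent printed in the arXiv version of [3].

For a real emission, $\boldsymbol u$ runs from $0$ to $\boldsymbol r$ and $\boldsymbol R=z\boldsymbol r$. The potential is then an oscillator centered at $\boldsymbol u=\beta\boldsymbol r$, with $\beta=-zB/A$. At $\boldsymbol u=\boldsymbol r$ it must equal $C_b\lambda$, which gives

$$
A(1-2\beta)=C_b-z^2C_a\equiv\Delta . \tag{2.5}
$$

Let $\mathcal K$ be the propagator of this oscillator, and let $\kappa^i\mathcal V^i$ be the vertex, with $\boldsymbol\kappa$ the relative momentum. The single-inclusive spectrum of [11], with spin indices left open, gives the gain term

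$$
\partial_t\rho_b(x,\boldsymbol r)\Big|_{\rm gain}=\sum_a\int\frac{dz}{z}\,\frac{\alpha_s}{2M^2}\left(T^{ij}+T^{ji*}\right){\rm tr}_c\!\left[\mathcal V^i\rho_a\!\left(\tfrac xz,z\boldsymbol r\right)\mathcal V^{j\dagger}\right], \tag{2.6}
$$

$$
T^{ij}=\int_0^\infty d\tau\;e^{\tau[v_b(\boldsymbol r)+v_a(z\boldsymbol r)]/2}\;\partial^i_{u_1}\partial^j_{u_2}\mathcal K(\boldsymbol u_2,\boldsymbol u_1;\tau)\Big|_{\boldsymbol u_1=0,\ \boldsymbol u_2=\boldsymbol r}\,. \tag{2.7}
$$

The exponential refers parent and daughter to the common time $(t_1+t_2)/2$. Appendix B.1 shows that this choice is fixed by the known large-momentum tail of the spectrum. The virtual term involves the same integral with $\boldsymbol u_1=\boldsymbol u_2=0$ and $\boldsymbol R=\boldsymbol r$, which we call $T_v^{ij}$.

The oscillator frequencies are $e^{-i\pi/4}\omega_i$, with $\omega_i^2=Aq_i/2M$. The integrand has no singularities for $-\pi/4\le\arg\tau\le0$, so we rotate the contour to $\tau=e^{-i\pi/4}\xi$. Define the real functions

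$$
a_i=\frac{\omega_i}{\sinh\omega_i\xi},\qquad b_i=\omega_i\coth\omega_i\xi,\qquad D=\sqrt{a_xa_y}\,. \tag{2.8}
$$

Differentiating the Gaussian propagator (B.1) gives

$$
T^{xy}=\frac{M^3}{2\pi}\,r_xr_y\int_0^\infty d\xi\,D\,\big[\beta b_x+(1-\beta)a_x\big]\big[(1-\beta)b_y+\beta a_y\big]\,e^{\Phi}. \tag{2.9}
$$

Here $\Phi=O(r^2)$ at fixed $\xi$, and $\Phi\to-e^{-i\pi/4}Mr^2/2\xi$ as $\xi\to0$.

Helicity couples to the antisymmetric part,

$$
T^{xy}-T^{yx}=\frac{M^3}{2\pi}\,r_xr_y\,(1-2\beta)\int_0^\infty d\xi\,D\,(a_xb_y-a_yb_x)\,e^{\Phi}. \tag{2.10}
$$

The combination in parentheses is proportional to the coefficient $c_5$ of [3]. The factor multiplying $e^\Phi$ is real and decays exponentially at large $\xi$. At small $\xi$ it equals $(\omega_y^2-\omega_x^2)/2\xi+O(\xi)$. As $r\to0$, the integral is therefore

$$
-\tfrac12(\omega_y^2-\omega_x^2)\ln\!\big(e^{-i\pi/4}Mr^2\big)+\text{a real constant}.
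$$

Its imaginary part comes only from the phase in the logarithm. Using (2.5), we find at order $r^2$

$$
{\rm Im}\,(T^{xy}-T^{yx})=-\frac{M^2}{32}\,\Delta\,(q_x-q_y)\,r_xr_y . \tag{2.11}
$$

This is exact in $\zeta$ and $N_c$. The factor $M^2$ cancels in (2.6), so the helicity source is not suppressed by the energy.

The other components are derived in Appendix B.1. With $\gamma(p)=(\alpha_s/2\pi)\sqrt{\bar q/p}$, $\mu=\sqrt{A/z\bar z}$ and $\hat{\boldsymbol r}=\boldsymbol r/r$, they are

$$
\frac{\alpha_s}{M^2}\,(T^{xx}\pm T^{yy})\Big|_{\boldsymbol r=0}=(1+i)\,\gamma(p)\,\mu\,f_{0,1}, \tag{2.12}
$$

$$
{\rm Re}\,(T^{xy}+T^{yx})=\frac{M^2}{4\pi}\,r_xr_y\,\mathcal J,\qquad
\mathcal J=A\left(\bar qJ_1+\frac{\hat{\boldsymbol r}\cdot q\cdot\hat{\boldsymbol r}}{3}\right)+\bar qJ_2\,\frac{A^2-\Delta^2}{2A}, \tag{2.13}
$$

$$
T_v^{xy}=T_v^{yx}=-\frac{M^2}{4\pi}\,r_xr_y\,\bar qJ_2\,\frac{B^2}{A}. \tag{2.14}
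$$

The functions $f_{0,1}$ and $J_{1,2}$ depend only on $\zeta$. They obey $|f_1|<f_0$, and at small $\zeta$ they tend to $f_0=1$, $f_1=-\zeta/2$, $J_1=-1/3$, $J_2=1/2$.

The real part of (2.12) gives polarized branching rates of the type found in [2]. Its imaginary part gives the two linear polarizations of a gluon different energies. The medium is thus birefringent and converts $Y$ into $H_g$.

The spin contractions of Appendix A produce the following functions.

| $ba$ | $P$ | $\Delta P$ | $Q$ | $A$ |
|---|---|---|---|---|
| $gg$ | $2N_c(1-z\bar z)^2/z\bar z$ | $2N_c(2-3z+2z^2)/\bar z$ | $-2N_c(1-z+2z^2)/z$ | $N_c(1-z\bar z)$ |
| $qg$ | $n_f(z^2+\bar z^2)$ | $n_f(2z-1)$ | $n_f(2z-1)$ | $C_F-N_cz\bar z$ |
| $qq$ | $C_F(1+z^2)/\bar z$ | $C_F(1+z^2)/\bar z$ | $-C_F(1+z)$ | $C_F\bar z^2+N_cz$ |
| $gq$ | $C_F(1+\bar z^2)/z$ | $C_F(2-z)$ | $-C_F(1+\bar z^2)/z$ | $C_Fz^2+N_c\bar z$ |

Here $P$ and $\Delta P$ are the unpolarized and helicity splitting functions. The function $Q$ correlates the helicity of $b$ with the orbital angular momentum of the pair. Linear polarization involves

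$$
P^L_{gg}=\frac{2N_cz}{\bar z},\qquad U_{ga}=\frac{2C_a\bar z}{z},\qquad W_{gg}=2N_cz\bar z,\qquad W_{qg}=-2n_fz\bar z. \tag{2.15}
$$

A hat will denote multiplication by the $\mu$ of the same channel. The loss kernels are $\Gamma_g=z(\hat P_{gg}+\hat P_{qg})$, $\Gamma_q=\hat P_{qq}$ and $\Gamma_W=z(\hat W_{gg}+\hat W_{qg})$.

We now collect these terms. Write $\boldsymbol n=(n_g,n_q,X)$ and $(H_g,H_q,Y)=-r_xr_y\boldsymbol F$, and let $\mathsf C={\rm diag}(N_c,C_F,N_c)$. Then

$$
\partial_t\boldsymbol n=-\lambda\mathsf C\boldsymbol n+\gamma(xE)\int_0^1dz\left[z^{-1/2}\,\mathsf K\,\boldsymbol n(\tfrac xz,z^2\lambda)-\mathsf L\,\boldsymbol n\right], \tag{2.16}
$$

$$
\begin{aligned}
\partial_t\boldsymbol F={}&-\lambda\mathsf C\boldsymbol F+\gamma(xE)\int_0^1dz\left[z^{3/2}\,\mathsf K'\boldsymbol F(\tfrac xz,z^2\lambda)-\mathsf L'\boldsymbol F\right]\\
&+\int_0^1dz\left[z^{-1}\,\mathsf S\,\boldsymbol n(\tfrac xz,z^2\lambda)+\mathsf S^v\boldsymbol n\right].
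\end{aligned} \tag{2.17}
$$

All distributions vanish for $x>1$, and $\boldsymbol F=0$ initially. The kernels are

$$
\mathsf K=\begin{pmatrix}f_0\hat P_{gg}&f_0\hat P_{gq}&f_1\hat W_{gg}\\ f_0\hat P_{qg}&f_0\hat P_{qq}&f_1\hat W_{qg}\\ f_1\hat U_{gg}&f_1\hat U_{gq}&f_0\hat P^L_{gg}\end{pmatrix},\qquad
\mathsf L=\begin{pmatrix}f_0\Gamma_g&0&f_1\Gamma_W\\0&f_0\Gamma_q&0\\f_1\Gamma_W&0&f_0\Gamma_g\end{pmatrix},
$$

$$
\mathsf K'=f_0\begin{pmatrix}\Delta\hat P_{gg}&\Delta\hat P_{gq}&0\\ \Delta\hat P_{qg}&\hat P_{qq}&0\\0&0&\hat P^L_{gg}\end{pmatrix},\qquad
\mathsf L'=\begin{pmatrix}f_0\Gamma_g&0&-f_1\Gamma_W\\0&f_0\Gamma_q&0\\f_1\Gamma_W&0&f_0\Gamma_g\end{pmatrix}.
$$

The nonzero sources, for $a,b\in\{g,q\}$, are

$$
\mathsf S_{ba}=\frac{\alpha_s}{32}(q_x-q_y)\,Q_{ba}\,(C_b-z^2C_a), \tag{2.18}
$$

$$
\mathsf S_{Ya}=-\frac{\alpha_s}{4\pi}U_{ga}\mathcal J_{ga},\qquad
\mathsf S^v_{Yg}=-\frac{\alpha_s\bar qJ_2N_c^2}{16\pi}(1-2z)^2\sum_b\frac{W_{bg}}{A_{bg}}. \tag{2.19}
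$$

The coefficient of $-r_xr_y$ in $H_b$ is the moment $\langle h\,k_xk_y\rangle$. Eq. (2.18) therefore acts as a helicity-dependent, off-diagonal contribution to the jet quenching tensor.

## 3 Jet observables

We first extract the full angular dependence, which holds at every $x$ and $t$. We then solve for its coefficients at small $x$.

### 3.1 Azimuthal distribution and Fourier decomposition

The direction of $\boldsymbol r$ is unchanged by $\boldsymbol r\to z\boldsymbol r$, and it enters explicitly only through (2.13). Hence $\boldsymbol n$ depends on $\boldsymbol r$ only through $\lambda$, and

$$
\boldsymbol F=\boldsymbol F^{(0)}(x,\lambda,t)+(\hat{\boldsymbol r}\cdot q\cdot\hat{\boldsymbol r})\,\boldsymbol F^{(1)}(x,\lambda,t). \tag{3.1}
$$

Each branching history contributes a factor $e^{-\sigma\lambda}$ with $\sigma\geq C_Fx^2t$, because the dipoles of all ancestors are at least as large as $xr$. The $\lambda$ integrals below therefore converge.

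A function of $\lambda$ is the transform of a distribution that is isotropic in $q^{-1/2}\boldsymbol k$. Whatever its radial profile, its normalized angular distribution is

$$
\mathcal P(\phi)=\frac{\sqrt{q_xq_y}}{q_y\cos^2\phi+q_x\sin^2\phi}=\frac{1-\zeta^2}{1+\zeta^2+2\zeta\cos2\phi}=1+2\sum_{m\ge1}(-\zeta)^m\cos2m\phi . \tag{3.2}
$$

For the first term in (3.1), define $G(\lambda)=\int_\lambda^\infty d\lambda'F^{(0)}_b$. Since $\partial_{\phi_r}\lambda=(q_y-q_x)r_xr_y/2$, we have

$$
-r_xr_yF_b^{(0)}=-\frac{2}{q_x-q_y}\,\partial_{\phi_r}G(\lambda). \tag{3.3}
$$

Rotations commute with the Fourier transform, and $G$ has the angular distribution $G(0)\mathcal P(\phi)$. This term is thus proportional to $\mathcal P'(\phi)$, and it rotates (3.2).

The second term in (3.1) contributes $-2\lambda F_b^{(1)}\sin2\phi_r$ to $H_b$. Using $\int_0^\infty dk\,kJ_{2m}(kr)=2m/r^2$ for the Bessel functions, its harmonics are

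$$
\int d^2k\,\sin 2m\phi\;H_b(\boldsymbol k)=\frac{(-1)^mm}{\pi}\int\frac{d^2r}{r^2}\sin2m\phi_r\,H_b(\boldsymbol r)=\delta_{m1}\int_0^\infty d\lambda\,F^{(1)}_b . \tag{3.4}
$$

Only $m=1$ survives because $dr/r=d\lambda/2\lambda$ in every direction.

Adding the three pieces gives (1.1), with

$$
\psi=\frac{2\int_0^\infty d\lambda\,F_b^{(0)}}{(q_x-q_y)\,n_b|_{\lambda=0}},\qquad w_B=\frac{2\int_0^\infty d\lambda\,F_b^{(1)}}{n_b|_{\lambda=0}} . \tag{3.5}
$$

In the Fourier convention of [3], the odd harmonics vanish and

$$
v_{2m}=2(-\zeta)^m,\qquad w^{(h)}_{2m}=4m\,h\,\psi\,(-\zeta)^m+h\,w_B\,\delta_{m1}. \tag{3.6}
$$

The cosine harmonics do not depend on the branching history. All sine harmonics beyond $w_2$ are fixed by the single angle $\psi$. The term $w_B$ reaches the helicity distributions only through birefringence.

It is useful to also weight the harmonics with $k^2$. Their ratio is

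$$
\frac{\tilde w_2^{(h)}}{\tilde v_2}=\frac{\langle2k_xk_y\rangle_h}{\langle k_x^2-k_y^2\rangle}=\frac{4h}{q_x-q_y}\,\frac{\overline F_b}{-\partial_\lambda n_b}\bigg|_{\lambda=0}. \tag{3.7}
$$

The bar replaces $\hat{\boldsymbol r}\cdot q\cdot\hat{\boldsymbol r}$ by $(q_x+q_y)/2$. The remainder is a $\sin4\phi$ term, which does not contribute to this moment.

Iterating (2.16) and (2.17) once gives the result for a single $g\to q\bar q$ splitting, with $L\gg t_f$:

$$
\frac{\tilde w_2^{(h)}}{\tilde v_2}\bigg|_{\rm one\ splitting}=\frac{h\,\alpha_s\,(2z-1)(C_F-z^2N_c)}{4f_0\,\mu_{qg}\,(z^2+\bar z^2)(C_F+z^2N_c)\,\gamma(E)L}\;\sim\;\frac{t_f}{L}.
$$

At this order the asymmetry is created once and then diluted by broadening. We now show that further branchings stop this decay.

### 3.2 Soft partons in the turbulent regime

At small $x$ the cascade carries a constant energy flux, and the number densities scale as $x^{-3/2}$ [12, 13]. The transverse momenta also scale [14]. We therefore set $s=\lambda/\gamma(xE)$ and look for stationary solutions

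$$
\boldsymbol n=x^{-3/2}\sum_{k\ge0}(-s)^k\,\boldsymbol{\mathcal N}_k,\qquad \boldsymbol F=\frac{x^{-3/2}}{\gamma(xE)}\sum_{k\ge0}(-s)^k\,\boldsymbol{\mathcal F}_k .
$$

Define the $3\times3$ matrices

$$
\mathsf E(\nu)=\int_0^1dz\,(\mathsf L-z^\nu\mathsf K),\quad \mathsf O(\nu)=\int_0^1dz\,(\mathsf L'-z^\nu\mathsf K'),\quad \mathsf Z(\nu)=\int_0^1dz\,(z^\nu\mathsf S+\mathsf S^v).
$$

The parent's scaling variable is $z^{3/2}s$, so (2.16) and (2.17) become

$$
\begin{aligned}
&\mathsf E(1)\,\boldsymbol{\mathcal N}_0=0,\qquad \mathsf E(1+\tfrac{3k}2)\,\boldsymbol{\mathcal N}_k=\mathsf C\boldsymbol{\mathcal N}_{k-1},\\
&\mathsf O(\tfrac52+\tfrac{3k}2)\,\boldsymbol{\mathcal F}_k=\mathsf C\boldsymbol{\mathcal F}_{k-1}+\mathsf Z(\tfrac12+\tfrac{3k}2)\,\boldsymbol{\mathcal N}_k ,
\end{aligned} \tag{3.8}
$$

with $\boldsymbol{\mathcal F}_{-1}=0$. Appendix B.2 shows that these equations have a unique solution up to normalization, and that both series are entire. It also shows that each Taylor coefficient of the time-dependent solution approaches this form as $x\to0$.

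The normalization cancels in (3.5) and (3.7). In the turbulent regime, $\psi$, $w_B$ and $\tilde w_2/\tilde v_2$ are therefore $\alpha_s$ times functions of $\zeta$, $N_c$ and $n_f$ alone. The weighted ratio needs only the first terms of (3.8):

$$
\frac{\tilde w_2^{(h)}}{\tilde v_2}=h\,\alpha_s\chi_b,\qquad
\alpha_s\chi_b=\frac{4}{q_x-q_y}\,\frac{\big[\mathsf O(\tfrac52)^{-1}\,\overline{\mathsf Z}(\tfrac12)\,\boldsymbol{\mathcal N}_0\big]_b}{\big[\mathsf E(\tfrac52)^{-1}\,\mathsf C\,\boldsymbol{\mathcal N}_0\big]_b}. \tag{3.9}
$$

This is our main result. A soft parton has acquired most of its transverse momentum during the last time $t_{br}$. The helicity source and the broadening both act over that time, so their ratio does not depend on $L$.

Let us evaluate (3.9) at small anisotropy. The null vector becomes $\boldsymbol{\mathcal N}_0=(\boldsymbol c,0)$, where

$$
\boldsymbol c=(1,c_q),\qquad c_q=\frac{\int dz\,z\hat P_{qg}}{\int dz\,\bar z\hat P_{qq}}
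$$

is the universal quark-to-gluon ratio of [13]. The helicity sources are elementary. With $\mathcal Q_{ba}=\int dz\,z^{1/2}Q_{ba}(C_b-z^2C_a)$,

$$
\mathcal Q=-\frac1{315}\begin{pmatrix}992N_c^2&C_F(966N_c-142C_F)\\ n_f(50N_c-42C_F)&176C_F^2\end{pmatrix}. \tag{3.10}
$$

Let $\Lambda$ and $\Lambda'$ be the upper $2\times2$ blocks of $\mathsf E(5/2)$ and $\mathsf O(5/2)$ at $\zeta=0$. Eliminating $Y$, and using $f_1\simeq(q_x-q_y)/8\bar q$, we obtain

$$
\chi_b=\frac{\big[\Lambda'^{-1}\big(\mathcal Q\boldsymbol c-(\mathcal B,0)\big)\big]_b}{8\,\big[\Lambda^{-1}(N_c,\,C_Fc_q)\big]_b}+O(\zeta^2). \tag{3.11}
$$

Here $\mathcal B$ is the birefringence term, given in (B.4).

All entries of $\mathcal Q$ are negative. Both inverse matrices have positive entries, since $\Lambda$ and $\Lambda'$ are diagonally dominant with negative off-diagonal elements. For $N_c=n_f=3$, Appendix B.3 gives $|\mathcal B|<0.04$, to be compared with $(\mathcal Q\boldsymbol c)_g\simeq-33.2$. The contributions therefore cannot cancel, and $\chi_b<0$. Evaluating the integrals gives the values in (1.2).

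Eq. (3.11) also shows where the quark asymmetry comes from. The direct $g\to q\bar q$ mechanism of [3] supplies about one quarter of $\chi_q$, and gluon emission by quarks about one ninth. The rest is generated as gluon helicity and passed to the quarks through $\Delta P_{qg}$.

### 3.3 Valence quarks

In the difference between quarks and antiquarks of one flavor, the gluon terms cancel. Then $w_B=0$, and the distribution (1.1) is a pure rotation. Its angle can be found in closed form.

The stationary solution now carries a constant number flux [13]. We write $n=x^{-1/2}\mathcal N(s)$ and $F=x^{-1/2}\mathcal F(s)/\gamma(xE)$. Define

$$
\varrho=z^{3/2},\qquad (\mathcal Lf)(s)=f_0\int_0^1 dz\,\hat P_{qq}\,[f(s)-f(\varrho s)].
$$

Quark helicity is conserved, so the same operator governs both equations:

$$
(C_Fs+\mathcal L)\,\mathcal N=0,\qquad (C_Fs+\mathcal L)\,[s\mathcal F]=s\int_0^1dz\,z^{-1/2}\,\mathsf S_{qq}\,\mathcal N(\varrho s). \tag{3.12}
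$$

The first equation is solved by an exponential functional [15]:

$$
\mathcal N(s)=\mathcal N(0)\Big\langle \exp\Big(-C_Fs\int_0^\infty d\tau\,Z_\tau^{3/2}\Big)\Big\rangle .
$$

Here $Z_\tau$ is the product of the fractions $z$ drawn up to time $\tau$ from a Poisson process of rate $f_0\hat P_{qq}dz$. The integral in the exponent is positive, so $\mathcal N(\infty)=0$.

The operator $\mathcal L$ commutes with dilations of $s$. The first equation in (3.12) then implies

$$
(C_Fs+\mathcal L)\,\mathcal N(\varrho s)=(1-\varrho)\,C_Fs\,\mathcal N(\varrho s).
$$

The solution of the second equation that is analytic at $s=0$ is therefore

$$
s\mathcal F(s)=\frac1{C_F}\int_0^1dz\,z^{-1/2}\,\mathsf S_{qq}\,\frac{\mathcal N(\varrho s)-\mathcal N(s)}{1-\varrho}. \tag{3.13}
$$

Frullani's integral gives $\int_0^\infty ds\,[\mathcal N(\varrho s)-\mathcal N(s)]/s=\mathcal N(0)\ln(1/\varrho)$. The unknown profile drops out of (3.5), and

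$$
\psi_{\rm val}=-\frac{\alpha_sC_F}{16}\int_0^1\frac{dz}{\sqrt z}\,(1+z)(1-z^2)\,\frac{\ln z^{-3/2}}{1-z^{3/2}} .
$$

Changing variable to $\varrho$ and expanding the denominator gives

$$
\psi_{\rm val}=-\frac{\alpha_sC_F}{24}\left[\frac{189}{16}+\frac{\pi^2}{6}-\sum_{j\ge0}\frac1{(j+2/3)^2}\right]\simeq-0.433\,\alpha_sC_F . \tag{3.14}
$$

Together with (3.6), this fixes every harmonic. Taking $s\to0$ in (3.13) gives the weighted ratio,

$$
\frac{\tilde w_2^{(h)}}{\tilde v_2}\bigg|_{\rm val}=-\frac{h\,\alpha_sC_F}{8}\int_0^1\frac{dz}{\sqrt z}(1+z)(1-z^2)=-\frac{26}{105}\,h\,\alpha_sC_F . \tag{3.15}
$$

Eqs. (3.14) and (3.15) hold for any $\zeta$. They do not depend on the branching rate $f_0\hat P_{qq}$.

## 4 Conclusions

We have extended the helicity-dependent azimuthal distribution of [3] from one $g\to q\bar q$ splitting at large $N_c$ to a cascade of quarks and gluons at finite $N_c$. We measure the azimuth of one parton around the jet axis, whereas [3] uses the relative momentum of the pair.

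The resummation changes the behavior in a long medium. The single-splitting asymmetry falls like $t_f/L$, while the resummed one tends to a universal value of order $\alpha_s$. For $\alpha_s=0.3$, the ratio $|\tilde w_2/\tilde v_2|$ is about $0.17$ for soft quarks and $0.4$ for soft gluons. Most of the quark asymmetry is inherited from gluons.

These are leading-order results. We have neglected overlapping formation times and the logarithmically enhanced radiative corrections to $\hat q$ [16]. The unweighted angle also receives contributions from $s\sim1/\alpha_s$, where the expansion of the kernels in $\boldsymbol r$ fails. The small-$z$ ends of the integrals give $\mathcal F\sim s^{-4/3}$ for gluons and valence quarks. We therefore estimate relative corrections of order $\alpha_s^{1/3}$ to their angles, so (3.14) should be read as a weak-coupling limit. The weighted ratios (3.9) and (3.15) are determined at $s=0$ and do not have this sensitivity.

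We have not treated quark masses, and hence not the transverse polarization discussed in [3]. A comparison with data would also require medium expansion, vacuum radiation and hadronization.

## A Spin-dependent vertices

Let $l,m,n$ be the linear polarizations of $a,b,c$, and let $h$ be the quark helicity. The standard light-cone vertices are

$$
\begin{aligned}
g\to gg:&\quad \mathcal V^i=\sqrt{2N_cz\bar z}\,\Big(\frac{\delta_{lm}\delta_{in}}{\bar z}+\frac{\delta_{ln}\delta_{im}}{z}-\delta_{mn}\delta_{il}\Big),\\
g\to q\bar q:&\quad \mathcal V^i=\tfrac12\big[(2z-1)\delta_{il}-ih\,\epsilon_{il}\big],\\
q\to gq:&\quad \mathcal V^i=\sqrt{C_F/2z}\,\big[(2-z)\delta_{im}+ihz\,\epsilon_{im}\big].
\end{aligned} \tag{A.1}
$$

The second line is multiplied by $2n_f$ after squaring. The channel $qq$ follows from the third line with $z\leftrightarrow\bar z$.

Decompose the Hermitian tensor in (2.6) as

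$$
\frac{\alpha_s}{M^2}(T^{ij}+T^{ji*})=(g_0+g_1\sigma_z+g_2\sigma_x+ig_3\epsilon)^{ij},
$$

so that $g_3=(\alpha_s/M^2)\,{\rm Im}(T^{xy}-T^{yx})$. For $g\to gg$, calling this matrix $g$, the integrand of the gain term is

$$
N_cz\bar z\left[\frac{\rho\,{\rm tr}\,g}{\bar z^2}+\frac{g\,{\rm tr}\,\rho}{z^2}+{\rm tr}(g\rho^T)+\frac{\{\rho,g\}}{z\bar z}-\frac{\{\rho,g^T\}}{\bar z}-\frac{\{\rho^T,g\}}{z}\right].
$$

Projecting on Pauli matrices, and contracting the other two vertices in the same way, gives

$$
\begin{aligned}
\delta n_b&=P_{ba}\,g_0\,n_a+W_{bg}\,g_1X, &\qquad \delta H_b&=\Delta P_{ba}\,g_0H_a+Q_{ba}\,g_3\,n_a,\\
\delta X&=P^L_{gg}\,g_0X+U_{ga}\,g_1\,n_a, & \delta Y&=P^L_{gg}\,g_0Y+U_{ga}\,g_2\,n_a .
\end{aligned} \tag{A.2}
$$

We have omitted the terms $g_2Y$ and $g_3H_a$ in $\delta n_b$, which are products of two small odd quantities.

The functions $Q$ can be checked in the helicity basis. An amplitude with orbital angular momentum $j=\pm1$ is proportional to $\kappa_x+ij\kappa_y$. Hence $Q$ is the sum of the helicity splitting functions weighted with $h_bj$. For $g_+\to(++),(+-),(-+)$ this sum is $N_c(-1/z\bar z+z^3/\bar z-\bar z^3/z)$, which equals $Q_{gg}$. The function $Q_{qg}$ agrees with the squared vertex of [3].

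The virtual term is $-(\Sigma\rho+\rho\Sigma^\dagger)$. The tensor $T_v$ is symmetric, so it produces no helicity-dependent self-energy. For a gluon,

$$
\Sigma=\sum_b\int dz\,\frac{\alpha_s}{4M^2}\Big[P_{bg}(T_v^{xx}+T_v^{yy})+W_{bg}(T_v^{xx}-T_v^{yy})\,\sigma_z+2W_{bg}T_v^{xy}\,\sigma_x\Big]. \tag{A.3}
$$

At $\boldsymbol r=0$ we use (2.12). The symmetry $z\leftrightarrow\bar z$ lets us replace a factor $1/2$ by $z$, so

$$
\Sigma=\frac{1+i}{2}\,\gamma\int dz\,(f_0\Gamma_g+f_1\Gamma_W\sigma_z).
$$

The anticommutator with $\rho$ gives $\mathsf L$ and the diagonal of $\mathsf L'$. The commutator gives the off-diagonal entries of $\mathsf L'$. The $\sigma_x$ term of (A.3), with $B=N_c(1-2z)/2$, gives $\mathsf S^v$.

## B Calculation details

### B.1 Three-point function

On the rotated contour, with $\boldsymbol w=\boldsymbol u-\beta\boldsymbol r$,

$$
d\tau\,\mathcal K=\frac{M\,D\,d\xi}{2\pi i}\exp\Big\{-e^{-i\pi/4}\Big[\frac M2\sum_i\big(b_i(w_{1i}^2+w_{2i}^2)-2a_iw_{1i}w_{2i}\big)+\xi\,(z^2C_a-A\beta^2)\lambda\Big]\Big\}. \tag{B.1}
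$$

At $\boldsymbol r=0$, after subtracting the vacuum term, this gives

$$
T^{xx}=\frac{M^2}{2\pi}\,e^{i\pi/4}\int_0^\infty d\xi\,(\xi^{-2}-Da_x),
$$

and likewise for $T^{yy}$. Rescaling $\xi$ so that $\omega_{x,y}=1\mp\zeta$, we obtain (2.12). The four functions of $\zeta$ are

$$
\begin{aligned}
f_0&=\tfrac12\int_0^\infty d\xi\,\big[2\xi^{-2}-D(a_x+a_y)\big], & f_1&=\tfrac12\int_0^\infty d\xi\,D\,(a_y-a_x),\\
J_1&=\int_0^\infty d\xi\,\big[D(a_xb_y+a_yb_x)-2\xi^{-3}\big], & J_2&=\int_0^\infty d\xi\,D\,(b_x-a_x)(b_y-a_y).
\end{aligned} \tag{B.2}
$$

Since $a_i<1/\xi$, we have $f_0\pm f_1>0$. The small-$\zeta$ values follow from three identities at $\zeta=0$:

$$
\int_0^\infty(\xi^{-2}-a^2)\,d\xi=\omega,\qquad 2a^2b=-\partial_\xi a^2,\qquad a(b-a)^2=\tfrac12\partial_\xi(b-a)^2 .
$$

For $T^{xy}+T^{yx}$, the product of brackets in (2.9) is replaced by

$$
a_xb_y+a_yb_x+2\beta(1-\beta)(b_x-a_x)(b_y-a_y).
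$$

Multiplied by $D$, this is $2\xi^{-3}+O(\xi)$. There is no $1/\xi$ term and hence no logarithm. After subtracting $2\xi^{-3}$ we may set $\Phi=0$. This gives the $J_1$ and $J_2$ terms of (2.13), using $4A^2\beta(1-\beta)=A^2-\Delta^2$.

For the subtracted term we need the small-$\xi$ exponent, including the exponential in (2.7):

$$
\Phi=-e^{-i\pi/4}\Big(\frac{Mr^2}{2\xi}-\frac{A\lambda\xi}{6}\Big)+O(r^2\xi^3).
$$

It gives

$$
\int_0^\infty d\xi\,2\xi^{-3}e^{\Phi}\simeq\frac{8i}{M^2r^4}+\frac{2A\lambda}{3Mr^2}.
$$

The first term is the vacuum contribution. It is imaginary and drops out of (2.6). The second is the $\hat{\boldsymbol r}\cdot q\cdot\hat{\boldsymbol r}$ term of (2.13).

For the virtual diagram, $\boldsymbol w_1=\boldsymbol w_2=(B/A)\boldsymbol r$. The two derivatives then give $(b_x-a_x)(b_y-a_y)$, and (2.14) follows.

Finally, we check the time assignment in (2.7). At large $\kappa$, the rate for an on-shell parent must reduce to the Gunion–Bertsch form [17]. In tensor notation this is

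$$
g^{ij}(\boldsymbol\kappa)=\frac{\alpha_sA}{2\pi^2}\frac{(\mathcal Rq\mathcal R)^{ij}}{\kappa^4},\qquad \mathcal R^{ij}=\delta^{ij}-2\hat\kappa^i\hat\kappa^j .
$$

The $xy$ element of $\mathcal Rq\mathcal R$ is $\frac12(q_x-q_y)\sin4\phi_\kappa$. The Fourier transform of $\sin4\phi_\kappa/\kappa^4$ is $(\pi/24)\,r^2\sin4\phi_r$. Thus $g_2$ must contain

$$
\frac{\alpha_sA\,(q_x-q_y)}{96\pi}\,r^2\sin4\phi_r ,
$$

which is exactly the $\sin4\phi_r$ part of (2.13). Any other reference time would add a multiple of $\Delta$ to $A$ in this coefficient. Among the terms we keep, this choice affects only the source of $Y$.

### B.2 Turbulent solution

Change the even variables to $(n_g+X)/2$, $(n_g-X)/2$ and $n_q$. In this basis $\mathsf L$ is diagonal. The entries of $\mathsf K$ are non-negative branching rates, because $|f_1|<f_0$.

Energy conservation makes the column sums of $\mathsf E(1)$ vanish. By the Perron–Frobenius theorem, $\mathsf E(1)$ has a unique positive null vector. For ${\rm Re}\,\nu>1$ we have $|z^\nu|<z$, so $\mathsf E(\nu)$ is strictly diagonally dominant by columns and hence invertible.

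For the odd matrix, the inequalities $|\Delta P|\le P$ and $P^L_{gg}\le P_{gg}$ give, for ${\rm Re}\,\nu>1$,

$$
{\rm Re}\,\mathsf O_{gg},\ {\rm Re}\,\mathsf O_{YY}>|\mathsf O_{qg}|,\qquad |\mathsf O_{qq}|>|\mathsf O_{gq}|.
$$

Suppose $\mathsf O\boldsymbol F=0$. Multiply rows $g$ and $Y$ by $F_g^*$ and $F_Y^*$, add them, and take the real part. The antisymmetric birefringence entries cancel. Using row $q$ to bound $F_q$, we find

$$
{\rm Re}\,\mathsf O_{gg}|F_g|^2+{\rm Re}\,\mathsf O_{YY}|F_Y|^2\le|\mathsf O_{gq}||F_q||F_g|\le|\mathsf O_{qg}||F_g|^2 .
$$

This forces $\boldsymbol F=0$, so $\mathsf O(\nu)$ is invertible.

At large $\nu$, the diagonal entries of both matrices grow like $\int dz\,(1-z^\nu)\bar z^{-3/2}\sim\sqrt\nu$, while the other entries stay bounded. The series defined by (3.8) are therefore entire.

To connect with the initial value problem, expand $\boldsymbol n=\sum_k(-\lambda)^k\boldsymbol n_k$ and let $\tilde{\boldsymbol n}_k(\nu)=\int dx\,x^\nu\boldsymbol n_k$. Eq. (2.16) becomes

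$$
\gamma(E)\,\mathsf E(\nu+2k)\,\tilde{\boldsymbol n}_k(\nu-\tfrac12)=\mathsf C\,\tilde{\boldsymbol n}_{k-1}(\nu)-\partial_t\tilde{\boldsymbol n}_k(\nu). \tag{B.3}
$$

This relation continues the moments to the left in $\nu$. The rightmost singularity of $\tilde{\boldsymbol n}_0$ is the pole at $\nu=1/2$ produced by the zero mode of $\mathsf E(1)$. Its residue is proportional to $\boldsymbol{\mathcal N}_0$ times the energy flux.

By induction, the rightmost pole of $\tilde{\boldsymbol n}_k$ lies at $\nu=(1-k)/2$, and the residues obey (3.8). The same argument applies to $\boldsymbol F$, since $\mathsf Z(\nu)$ is regular for ${\rm Re}\,\nu>0$. These poles give the leading small-$x$ behavior. The valence case is identical, with the zero mode at $\nu=0$ instead of $\nu=1$.

### B.3 Integrals at small anisotropy

At $\zeta=0$ the first term of $\mathcal J$ vanishes. The birefringence term in (3.11) is then

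$$
\mathcal B=\frac{\int dz\,\Gamma_W}{\pi\,\mathsf O_{YY}(5/2)}\int_0^1dz\left[\sum_ac_a\sqrt z\;U_{ga}\frac{A_{ga}^2-\Delta_{ga}^2}{4A_{ga}}+\frac{N_c^2}8(1-2z)^2\sum_b\frac{W_{bg}}{A_{bg}}\right], \tag{B.4}
$$

with $c_g=1$.

Now take $N_c=n_f=3$. For gluon parents, expanding $\sqrt A$ in powers of $z\bar z$ gives convergent series of Beta functions. For example,

$$
\int_0^1dz\,(z-z^{5/2})\hat P_{gg}=2N_c^{3/2}\,(4-1.260+0.178-0.006-\dots)\simeq30.25 .
$$

For quark parents the integrands are smooth after substituting $z=\sin^2\theta$, and a four-point midpoint rule suffices. Evaluating them by hand in this way gives

$$
\int dz\,z\hat P_{qg}\simeq3.54,\qquad \int dz\,\bar z\hat P_{qq}\simeq8.37,\qquad \int dz\,\Gamma_W\simeq0.81,
$$

$$
\Lambda\simeq\begin{pmatrix}33.8&-2.39\\-2.70&16.0\end{pmatrix},\qquad
\Lambda'\simeq\begin{pmatrix}34.4&-1.97\\-2.44&16.0\end{pmatrix}.
$$

Hence $c_q\simeq0.423$ and $\mathcal Q\boldsymbol c\simeq(-33.2,\,-1.32)$.

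To bound $\mathcal B$, note that $|U_{ga}(A^2-\Delta^2)/4A|$ is at most $\frac43N_c^2\bar z$ for $a=g$ and $N_c^2\bar z$ for $a=q$. Also $|\sum_bW_{bg}/A_{bg}|\le\frac{72}7z\bar z$. The last integral in (B.4) is thus smaller than $4.7$ in magnitude. Since $\mathsf O_{YY}\ge\Lambda_{gg}$, we find $|\mathcal B|<0.04$. Inserting these values in (3.11) gives (1.2).
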